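\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\MinDeg}{\textsf{MinDegree}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The complexity of the minimal faithful permutation degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal degree $\mu(G)$ of a finite group $G$ is the least $k$ such that $G$ embeds in $\Sym(k)$. We prove that deciding $\mu(G)\leq k$ is NP-complete for permutation groups. For groups of order $n$ given by multiplication tables, we prove that the problem has no polynomial-time algorithm, and none running in time $n^{o(\sqrt{\log\log n})}$, unless the Exponential Time Hypothesis fails. This holds already for solvable groups whose Frattini subgroup has order $7$. For solvable groups with trivial Frattini subgroup, given by tables, we construct a faithful action of minimal degree in polynomial time.
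\end{abstract}

\maketitle

\section{Introduction}

Every finite group is a group of permutations, and the cost of computing with it depends on how many letters are permuted. The smallest possible number is the \emph{minimal degree} $\mu(G)$, whose systematic study goes back to Johnson \cite{johnson}. We write \MinDeg\ for the problem of deciding, given a group $G$ and an integer $k$, whether $\mu(G)\leq k$.

Algorithms for this problem have been found one class of groups at a time. Elias, Silberman \& Takloo-Bighash \cite{EST} analyse a greedy construction for nilpotent groups. Cannon, Holt \& Unger \cite{CHU} give a formula for groups without nontrivial abelian normal subgroups. For that class, Das \& Thakkar \cite{DT} compute $\mu(G)$ in randomized polynomial time, and Levet, Srivastava \& Thakkar \cite{LST} construct a minimal action in polynomial time. These works leave the complexity of the general problem open, both for permutation groups and for groups given by multiplication tables, and we know of no hardness result in either model. For tables of order $n$, exhaustive search takes time $n^{O(\log n)}$. Group isomorphism stood at the same bound for decades, until Qiao \& Zhang recently gave a polynomial-time algorithm (see the account in \cite{ZWZ}).

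We show that \MinDeg\ is intractable in both models. Below, $\Phi(G)$ is the Frattini subgroup of $G$, and ETH is the Exponential Time Hypothesis.

\begin{theorem}\label{thm:main}\mbox{}
\begin{enumerate}
\item[\rm a)] For groups given by generating permutations, \MinDeg\ is NP-complete. This holds already for groups $C_5^{\,a}\ltimes C_2^{\,b}$ with trivial Frattini subgroup.
\item[\rm b)] Assume ETH. For groups of order $n$ given by multiplication tables, no algorithm solves \MinDeg, or approximates $\mu(G)$ within a factor less than $4/3$, in time $n^{o(\sqrt{\log\log n})}$. This holds already for solvable groups with $|\Phi(G)|=7$.
\item[\rm c)] There is a polynomial-time algorithm which, given the multiplication table of a solvable group $G$ with $\Phi(G)=1$, returns $\mu(G)$ and an embedding $G\to\Sym(\mu(G))$.
\end{enumerate}
\end{theorem}

Under ETH, the table version of \MinDeg\ is therefore NP-intermediate: it lies in NP, it is not in P by b), and its quasipolynomial algorithm prevents it from being NP-hard.

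Our treatment of Frattini-free groups follows the isomorphism test of Dietrich \& Wilson \cite{DW} for groups of cube-free order, which builds on \cite{DE,gaschuetz}. They write the Frattini quotient of a solvable group as $K\ltimes V$, where $V$ is the socle and $K$ lies in a product of groups $\GL_1(p)$ and $\GL_2(p)$. They solve their problem as a problem about the linear group $K$, and then lift the answer through Frattini extensions by groups of prime order. Our results divide into two similar steps. The first expresses $\mu(K\ltimes V)$ as a covering problem for $K$-modules, and yields a) and c). The second step always succeeds in \cite{DW}, but for minimal degrees its analogue is hard, by b). We take $K$ in a product of copies of $\GL_2(7)$, and show that lifting through a single Frattini extension by $C_7$ amounts to a search among permutations of the factors.

\subsection{Limitations}
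Part b) is conditional, as it must be for a problem in NP unless one proves $\mathrm{P}\neq\mathrm{NP}$. It also leaves a gap: we do not know where the true exponent lies between $\sqrt{\log\log n}$ and $\log n$. The algorithm in c) has a large exponent, and we have not implemented it.

\subsection{Structure of the paper}
Section \ref{sec:notation} fixes notation and the input models. Section \ref{sec:summary} derives the covering formula and outlines its uses. Section \ref{sec:prelim} contains two algorithms that involve no groups. We then treat solvable Frattini-free groups given by tables (Section \ref{sec:free}), Frattini-free permutation groups (Section \ref{sec:perm}), and Frattini extensions (Section \ref{sec:ext}). Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}, and Section \ref{sec:ex} gives small examples.

\section{Notation and computational model}\label{sec:notation}

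\subsection{Notation}
Groups are finite and act on the right. In $K\ltimes V$ the normal subgroup is $V$. A group is \emph{Frattini-free} if its Frattini subgroup is trivial. A \emph{point} of a vector space is a subspace of dimension $1$. A \emph{line} is a subspace of dimension $2$, which we identify with its set of points. If $K$ acts linearly and $X$ is a subspace, then $K_X$ is the setwise stabilizer of $X$, and $X^K$ is the submodule generated by $X$.

The \emph{core} of $H\leq G$ is the intersection of its conjugates. Decomposing an action into orbits shows that, for $G\neq1$,
\begin{equation}\label{eq:mu}
\mu(G)=\min\Big\{\sum\nolimits_i|G:H_i| \;:\; \text{the cores of the subgroups $H_i$ intersect trivially}\Big\}.
\end{equation}

\subsection{Computational model}\label{sec:model}
A group is input either by generating permutations or by its multiplication table. The regular representation converts a table into permutations in polynomial time.

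In both models \MinDeg\ lies in NP. Indeed, we may assume that $k$ is less than the degree of the given action. A certificate assigns an element $s'\in\Sym(k)$ to each generator $s$ of $G$. It defines an embedding exactly when the groups generated by the $s$, by the $s'$, and by the pairs $(s,s')$ have the same order, and orders can be computed in polynomial time \cite{seress}.

A group of order $n$ has at most $n^{\log_2n}$ subgroups. Given its table, one can list them and evaluate \eqref{eq:mu} as a shortest path from $G$ to $1$ through normal subgroups. This is the $n^{O(\log n)}$ bound mentioned above.

ETH asserts that, for some $\delta>0$, satisfiability of 3-CNF formulas on $N$ variables cannot be decided in time $O(2^{\delta N})$. By \cite{IPZ}, it implies that no algorithm decides formulas with $M$ clauses in time $2^{o(M)}$. Call a formula \emph{sparse} if each clause has at most three literals and each variable occurs in at most three clauses. Any 3-CNF formula becomes sparse if we give each occurrence of a variable a new name and join the names of one variable by a cycle of implications. Thus ETH implies that sparse formulas on $N$ variables cannot be decided in time $2^{o(N)}$.

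\section{Summary of the approach}\label{sec:summary}

\subsection{Structure of Frattini-free groups}\label{sec:structure}
Let $G\neq1$ be solvable and Frattini-free. By Gasch\"utz \cite{gaschuetz}, the socle $V$ of $G$ is abelian and self-centralizing, and it has a complement. Hence
\[
G=K\ltimes V\quad\text{with}\quad V=\prod\nolimits_pV_p\quad\text{and}\quad K\leq\prod\nolimits_p\GL(V_p),
\]
where $V_p$ is the elementary abelian Sylow $p$-subgroup of $V$.

Conversely, let a $p'$-group $K$ act faithfully on an $\F_p$-space $V$. Then $K\ltimes V$ is Frattini-free with socle $V$. To see this, note that $V$ is the Fitting subgroup, so it contains the Frattini subgroup. By Maschke's theorem, $V$ is a direct sum of irreducible modules. Omitting one summand from $K\ltimes V$ gives a maximal subgroup, and the intersection of these maximal subgroups meets $V$ trivially.

Let $V_p^*$ be the dual module of $V_p$. The \emph{cost} of a nonzero subspace $X\leq V_p^*$ is
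\[
c(X)=|X|\cdot|K:K_X|.
\]
A \emph{cover} of $V_p^*$ is a family of nonzero subspaces $X_i$ with $\sum_iX_i^K=V_p^*$. Its cost is $\sum_ic(X_i)$, and $\mu_p$ denotes the least cost of a cover. The next lemma is elementary. The dual of the socle is used in a similar way in \cite{EST}, and related formulas for particular semidirect products appear in \cite{EH}.

\begin{lemma}\label{lem:formula}
If $G\neq1$ is solvable and Frattini-free, then $\mu(G)=\sum_p\mu_p$.
\end{lemma}
\begin{proof}
For $H\leq G$ let $X_p(H)\leq V_p^*$ be the annihilator of $H\cap V_p$. The core of $H$ meets $V_p$ in the annihilator of $X_p(H)^K$. Every nontrivial normal subgroup meets some $V_p$. So the cores of subgroups $H_i$ intersect trivially if and only if, for each $p$, the nonzero spaces $X_p(H_i)$ form a cover.

For nonzero $X\leq V_p^*$, the subgroup
\[
H_X=K_X\ltimes\Big(X^\perp\times\prod\nolimits_{q\neq p}V_q\Big)
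\]
has index $c(X)$, and $X_p(H_X)=X$. This gives $\mu(G)\leq\sum_p\mu_p$.

Conversely, let $H\leq G$ and write $HV=K_0V$ with $K_0\leq K$. As $V$ is abelian, $K_0$ stabilizes every $X_p(H)$. A product of integers greater than $1$ is at least their sum, so
\[
|G:H|=|K:K_0|\prod\nolimits_p|X_p(H)|\geq\sum\nolimits_{p:\,X_p(H)\neq0}c(X_p(H)).
\]
Summing over the subgroups in \eqref{eq:mu} gives the other inequality.
\end{proof}

\subsection{The algorithm and the reductions}\label{sec:outline}
Given the table of a solvable Frattini-free group, our algorithm has four steps.
\begin{enumerate}
\item Compute the decomposition $G=K\ltimes V$.
\item For each $p$, compute a list of subspaces of $V_p^*$ that contains a cheapest cover.
\item Select a cheapest cover from that list.
\item Return the action on the cosets of the corresponding subgroups $H_X$.
\end{enumerate}
The main work is in Step (2), because $V_p^*$ can have superpolynomially many subspaces.

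For permutation groups, $|V|$ can be exponential in the input size, and we encode the independent set problem in the choice of a cover. For a Frattini extension, the subgroups $H_X$ need not lift. In the extensions we construct, the stabilizers of faithful actions correspond instead to totally isotropic subspaces of a symplectic space. The best such subspaces pair off the irreducible summands of $V$, and we encode satisfiability in the choice of the pairing.

\section{Preliminary algorithms}\label{sec:prelim}

\subsection{Cheapest spanning families}
Step (3) uses the exterior algebra method for representative families, see \cite{FLPS}. We include the short argument.

\begin{proposition}\label{prop:span}
Let $U_1,\ldots,U_N$ be subspaces with sum $\F_p^d$, each with a positive integer weight. A subfamily of least weight with sum $\F_p^d$ can be found in time polynomial in $N$, $p^d$, and the length of the weights.
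\end{proposition}
\begin{proof}
Fix a basis of each $U_i$. A \emph{factor} is the wedge product of a nonempty subset of one of these bases, and it carries the weight of that $U_i$. There are at most $2^dN$ factors. A \emph{monomial} is a product of factors, and its weight is the sum of their weights. A nonzero monomial of degree $d$ yields a spanning subfamily of at most its weight. A spanning subfamily yields a nonzero monomial of degree $d$ of at most its weight, since the union of its bases contains a basis of $\F_p^d$. So it suffices to find a lightest nonzero monomial of degree $d$.

We build lists $B_0,\ldots,B_d$ of monomials, starting with $B_0=\{1\}$. To form $B_j$, take all products of degree $j$ of a member of an earlier list with a factor. Go through them in order of increasing weight, and keep those that are linearly independent of the ones already kept. Then $|B_j|\leq2^d$. By induction on $j$, every monomial of degree $j$ and weight $w$ is a linear combination of members of $B_j$ of weight at most $w$: remove its last factor and apply the hypothesis to what remains. Hence the single member of $B_d$ is a lightest nonzero monomial of degree $d$.
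\end{proof}

\subsection{Signed matchings}
The next problem is a variant of the permuted kernel problem \cite{shamir}.

\begin{definition}\label{def:match}
A \emph{matching instance} of length $R$ consists of row vectors $\ell_i\in\F_3^m$ and $\alpha_i,\beta_i\in\F_3^\sigma$ for $i=1,\ldots,R$, such that
\begin{enumerate}
\item[(M1)] the $\ell_i$ span $\F_3^m$, and the $\beta_i$ span $\F_3^\sigma$;
\item[(M2)] every vector in the list $\ell_1,\ldots,\ell_R$ occurs there at least twice.
\end{enumerate}
A \emph{solution} consists of an $m\times\sigma$ matrix $X$ over $\F_3$, a permutation $\pi\in\Sym(R)$, and signs $\varepsilon_i=\pm1$, such that
\[
\ell_iX+\alpha_i=\varepsilon_i\beta_{i\pi}\qquad\text{for all }i.
\]
\end{definition}

We need instances that are shorter than the formulas they encode by an unbounded factor. Two devices in the proof, grouping the variables and guessing how often each value is used, are taken from Cygan et al.\ \cite{cygan}.

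\begin{proposition}\label{prop:sat}
There is an algorithm which, given a sparse formula on $N$ variables, runs in time $2^{o(N)}$ and returns a list of matching instances of length $R=\Theta(N/\sqrt{\log N})$. The formula is satisfiable if and only if some instance in the list has a solution.
\end{proposition}
\begin{proof}
We may assume that $N$ is large and that no clause is empty. Put
\[
w=\lfloor\tfrac12\sqrt{\log_3N}\rfloor,\qquad h=\lceil N/w\rceil,\qquad s=w(w+7).
\]

\emph{Arranging the variables.}
A variable shares a clause with at most six others. So we can colour the variables greedily with seven colours in such a way that the variables of each clause have different colours. Split the colour classes into at most $w+7$ \emph{blocks} of size at most $h$. Split each block into as few \emph{rows} of size at most $w$ as possible. The number $m$ of rows satisfies $N/w\leq m\leq N/w+w+7$.

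Of the $s$ coordinates of $\F_3^s$, reserve $w$ for each block. Assign to each variable $v$ a coordinate $c(v)$ reserved for its block, using distinct coordinates within each row. Let $r(v)$ be the row of $v$. An $m\times s$ matrix $Y$ over $\F_3$ defines an assignment in which $v$ is true if and only if $Y_{r(v),c(v)}\neq0$.

Each block meets at most $3h$ clauses, so each clause shares a block with fewer than $9h$ other clauses. Greedy colouring therefore splits the clauses into at most $9h$ \emph{batches}, such that no two clauses of a batch meet a common block. A batch then involves at most one variable from each block.

\emph{Constraints on $Y$.}
We impose constraints of the form $\ell Y\in\Lambda$, where $\ell\in\F_3^m$ and $\Lambda=-\Lambda\subseteq\F_3^s$. Unit vectors are denoted by $e$ with a subscript.
\begin{itemize}
\item For each row $r$, take $\ell=e_r$, and let $\Lambda$ consist of the vectors supported on the coordinates reserved for the block containing $r$.
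\item For each batch, take $\ell=\sum_ve_{r(v)}$, summed over the variables of the batch. Let $\Lambda$ consist of those $a\in\F_3^s$ for which the rule ``$v$ is true if and only if $a_{c(v)}\neq0$'' satisfies all clauses of the batch.
\end{itemize}
If $Y$ meets the row constraints, then $(\ell Y)_{c(v)}=Y_{r(v),c(v)}$ for the vector $\ell$ of a batch and every variable $v$ of that batch. Hence the formula is satisfiable if and only if some $Y$ meets all constraints. The number $q$ of constraints satisfies $m\leq q\leq m+9h$.

Let $T$ be the collection of distinct sets $\Lambda$ that occur. The set of a batch is determined by at most $w+7$ clauses in the $s$ coordinates. Thus
\[
|T|\leq w+7+(2s+1)^{3(w+7)}=N^{o(1)}.
\]
Since $3^s\leq N^{1/4+o(1)}$, we have $3^s|T|\leq\sqrt N$.

\emph{The instances.}
A \emph{guess} is a multiset of $q$ pairs $(a,\Lambda)$ with $a\in\Lambda\in T$, in which each $\Lambda$ occurs as often as it does among the constraints. There are at most $(q+1)^{\sqrt N}=2^{o(N)}$ guesses, and we output one instance for each. Put $\F_3^\sigma=\F_3^s\oplus\F_3^T$ and $R=2q+s$.
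\begin{itemize}
\item Each constraint $(\ell,\Lambda)$ contributes two pairs $(\ell_i,\alpha_i)$, namely $(\ell,(0,0))$ and $(\ell,(0,e_\Lambda))$.
\item Each member $(a,\Lambda)$ of the guess contributes two vectors $\beta_i$, namely $(a,0)$ and $(a,e_\Lambda)$.
\item Each coordinate $j$ of $\F_3^s$ contributes the pair $(0,(e_j,0))$ and the vector $(e_j,0)$.
\end{itemize}
Conditions (M1) and (M2) hold, and $R=\Theta(N/w)$.

Suppose $Y$ meets all constraints. Take the guess formed by the pairs $(\ell Y,\Lambda)$. For its instance, the matrix $X=(Y\mid0)$ gives a solution with all signs positive.

Conversely, let $X=(Y\mid Y')$ be the matrix of a solution of some instance, and let $(\ell,\Lambda)$ be a constraint. Both $(\ell Y,\ell Y')$ and $(\ell Y,\ell Y'+e_\Lambda)$ are of the form $\pm\beta_i$. At least one of them is nonzero in the coordinate indexed by $\Lambda$. That one equals $\pm(a,e_\Lambda)$ for some $a\in\Lambda$, and so $\ell Y\in\Lambda$. Thus $Y$ meets all constraints.
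\end{proof}

\section{Minimal degrees: solvable Frattini-free groups}\label{sec:free}

This section carries out Step (2). Let $G=K\ltimes V$ be as in Section \ref{sec:structure}, put $n=|G|$, and fix a prime $p$ dividing $|V|$.

\subsection{Essential subspaces}
A nonzero subspace $X\leq V_p^*$ is \emph{redundant} if there are nonzero subspaces $X_i$ of smaller dimension with $\sum_ic(X_i)\leq c(X)$ and $X^K\leq\sum_iX_i^K$. Otherwise $X$ is \emph{essential}. Replacing redundant members repeatedly shows that some cheapest cover consists of essential subspaces.

\begin{lemma}\label{lem:essential}
Let $X$ be essential with $\dim X\geq2$, and put $S=K_X$. Then $X$ has a unique maximal $S$-submodule $Y$, and $t=\dim X/Y$ is at least $2$. The group $S$ is transitive on the points of $X$ outside $Y$. Each such point $\omega$ satisfies $\omega^K=X^K$ and $K_\omega\leq S$, and
\begin{equation}\label{eq:cost}
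c(X)=|K:K_\omega|\,\frac{p-1}{1-p^{-t}}.
\end{equation}
\end{lemma}
\begin{proof}
If $Y_1\neq Y_2$ are maximal $S$-submodules, then both are nonzero, $X=Y_1+Y_2$, and
\[
c(Y_1)+c(Y_2)\leq(|Y_1|+|Y_2|)\,|K:S|\leq c(X).
\]
This makes $X$ redundant. So there is a unique maximal $S$-submodule $Y$.

A point $\omega$ of $X$ outside $Y$ generates $X$ as an $S$-module, so $\omega^K=X^K$. Since $X$ is essential, $c(\omega)>c(X)$. Now $|K:K_\omega|=|K:S|\,|S:S_\omega|/|K_\omega:S_\omega|$, so this inequality reads
\begin{equation}\label{eq:orbit}
\frac{|S:S_\omega|}{|K_\omega:S_\omega|}>\frac{|X|}{p}.
\end{equation}
The number of points of $X$ outside $Y$ is
\[
\nu=|X|\,\frac{1-p^{-t}}{p-1}<\frac{2|X|}{p}.
\]
As $|S:S_\omega|\leq\nu$, inequality \eqref{eq:orbit} forces $K_\omega=S_\omega$. It also shows that every orbit of $S$ on these points contains more than half of them, so there is only one orbit. If $t=1$, then $\nu=|X|/p$, contrary to \eqref{eq:orbit}. Finally, $c(X)=|X|\,|K:K_\omega|/\nu$, which is \eqref{eq:cost}.
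\end{proof}

\subsection{Listing the essential subspaces}
We recover an essential subspace from a bounded number of elements by a closure process.

\begin{proposition}\label{prop:list}
A list of nonzero subspaces of $V_p^*$ that contains all essential subspaces can be computed in time polynomial in $n$.
\end{proposition}
\begin{proof}
Put all points on the list. Then run over all choices of a nonzero $\lambda\in V_p^*$, a linear form $\varphi$ on $V_p^*$, and elements $g_1,\ldots,g_{10}\in K$. There are at most $n^{12}$ choices. For each one, set
\[
T_0=\langle g_1,\ldots,g_{10}\rangle,\qquad M=\{x\in V_p^*:\varphi(xg)=0\text{ for all }g\in T_0\}.
\]
Start with $X'=\langle\lambda\rangle$ and repeat the following two updates until $X'$ stops growing:
\[
T'\gets\big\langle T_0,\ \{k\in K:\lambda k\in X'\setminus M\}\big\rangle,\qquad
X'\gets\langle\lambda k:k\in T'\rangle.
\]
Add the final $X'$ to the list. All of this takes polynomial time.

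Now let $X$ be essential with $\dim X\geq2$, and let $S$, $Y$, $t$ be as in Lemma \ref{lem:essential}. Choose $\lambda\in X\setminus Y$ and put $\omega=\langle\lambda\rangle$. Choose $\varphi$ to vanish on $Y$ but not on $X$. We claim that $g_1,\ldots,g_{10}\in S$ can be chosen so that
\begin{enumerate}
\item[(i)] the vectors $\lambda g$ with $g\in T_0$ span $X$ modulo $Y$, and
\item[(ii)] the forms $x\mapsto\varphi(xg)$ with $g\in T_0$ span the dual of $X/Y$.
\end{enumerate}
If $t\leq6$, then five elements suffice for each of (i) and (ii), because $S$ is irreducible on $X/Y$. If $t>6$, then by Zsigmondy's theorem \cite{zsigmondy} there is a prime $r$ modulo which $p$ has order exactly $t$. The group $S$ is transitive on the $(p^t-1)/(p-1)$ points of $X/Y$, and $r$ divides this number. So some $g\in S$ induces an element of order $r$ on $X/Y$. This element is irreducible on $X/Y$ and on its dual, and we take every $g_i$ equal to $g$. The claim follows.

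Consider the run for this choice. By (ii) we have $M\cap X=Y$. Suppose $k\in K$ and $\lambda k\in X\setminus Y$. By transitivity, $\omega k=\omega g$ for some $g\in S$, so $k\in K_\omega S=S$. By induction, $X'\leq X$ and $T'\leq S$ throughout the run.

At the end, $T'$ stabilizes $X'$ and $Y$, and it contains every $k\in K$ with $\lambda k\in X'\setminus Y$. In particular $K_\omega\leq T'$. Every point of $X'$ outside $Y$ has the form $\omega g$ with $g\in S$, and this $g$ then lies in $T'$. So $T'$ is transitive on those points. By (i), $X'\cap Y$ has codimension $t$ in $X'$, and hence $|T':K_\omega|=|X'|(1-p^{-t})/(p-1)$. Together with \eqref{eq:cost}, this gives
\[
c(X')\leq|X'|\,|K:T'|=|K:K_\omega|\,\frac{p-1}{1-p^{-t}}=c(X).
\]
Moreover, $(X')^K\geq\omega^K=X^K$. As $X$ is essential, $X'=X$.
\end{proof}

\begin{theorem}\label{thm:free}
Given the multiplication table of a solvable Frattini-free group $G$, a faithful action of degree $\mu(G)$ can be computed in polynomial time.
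\end{theorem}
\begin{proof}
We may assume $G\neq1$. The socle $V$ of a solvable permutation group, and a complement to an abelian normal subgroup, can be computed in polynomial time \cite[Section 4]{DW}. Applied to the regular representation, this gives Step (1) of Section \ref{sec:outline}. Step (2) is Proposition \ref{prop:list}. For Step (3), apply Proposition \ref{prop:span} to the spaces $X^K$ with weights $c(X)$, where $X$ runs over the list; note that $|V_p^*|\leq n$. By Lemma \ref{lem:formula} and its proof, the action in Step (4) is faithful and has degree $\mu(G)$.
\end{proof}

\section{Minimal degrees: Frattini-free permutation groups}\label{sec:perm}

Let $K$ be an $\F_5$-space, and let $\cP$ be a set of points spanning the dual space $K^*$. For $P\in\cP$ let $V_P$ be a copy of $\F_{16}$. We let $K$ act on $V_P$ by multiplication, through a homomorphism $K\to\F_{16}^\times$ with kernel $P^\perp$. Since $2$ has order $4$ modulo $5$, the $\F_2K$-module $V_P$ is irreducible. Put
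\[
G_\cP=K\ltimes V,\qquad V=\bigoplus\nolimits_{P\in\cP}V_P.
\]
This group is Frattini-free by Section \ref{sec:structure}. It acts faithfully by affine maps on the disjoint union of the $V_P$, so we can write it down in polynomial time as a permutation group of degree $16|\cP|$.

Give a nonempty subset $A\subseteq\cP$ the \emph{weight} $5^{d-1}$, where $d$ is the dimension of its span. Let $\tau(\cP)$ be the least total weight of a family of subsets with union $\cP$.

\begin{lemma}\label{lem:tau}
We have $\mu(G_\cP)=10\,\tau(\cP)$.
\end{lemma}
\begin{proof}
An essential subspace of $V^*$ of dimension at least $2$ would, by Lemma \ref{lem:essential}, give a transitive action of a $5$-group on $2^t-1$ points with $t\geq2$. This is impossible, since $2^t-1\equiv3\bmod4$. So it suffices to consider covers by points $\langle\lambda\rangle$.

The modules $V_P^*$ have distinct kernels, so they are pairwise non-isomorphic. Let $A$ be the set of those $P$ for which $\lambda$ has a nonzero component in $V_P^*$. Then $\lambda$ generates $\bigoplus_{P\in A}V_P^*$, and its stabilizer is $\bigcap_{P\in A}P^\perp$. Thus $c(\langle\lambda\rangle)$ is ten times the weight of $A$. Every nonempty $A$ arises in this way, so Lemma \ref{lem:formula} gives the result.
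\end{proof}

A line has six points and weight five, so it is slightly cheaper than its points taken separately. We arrange that no other saving is possible.

\begin{theorem}\label{thm:np}
Given a graph $\Gamma$ of maximum degree at most $3$, with edge set $E$ and independence number $\alpha(\Gamma)$, one can construct in polynomial time a set $\cP$ such that
\[
\mu(G_\cP)=10\,\big(|\cP|-|E|-\alpha(\Gamma)\big).
\]
\end{theorem}
\begin{proof}
Let $K^*$ be the direct sum of a $2$-dimensional space $B_v$ for each vertex $v$ and a $1$-dimensional space $\langle m_e\rangle$ for each edge $e$. For each $v$, choose pairwise non-proportional nonzero vectors $a_{v,e}\in B_v$, one for each edge $e$ at $v$. Call the lines $B_v$ and $\langle a_{v,e},m_e\rangle$ \emph{special}, and let $\cP$ be the set of all their points.

Join two special lines if they share a point. The resulting graph $\Gamma'$ is obtained from $\Gamma$ by subdividing every edge twice. It has no triangles, and $\alpha(\Gamma')=\alpha(\Gamma)+|E|$, see \cite{poljak}.

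We claim that if $A\subseteq\cP$ spans a space $D$ of dimension $d$, and $A$ is not a special line, then $|A|\leq5^{d-1}$. This is clear for $d=1$.

For $d=2$, we must show that a line $D$ whose six points all lie in $\cP$ is special. Every vector of $D$ has a nonzero component in at most one $B_v$ and in at most one $\langle m_e\rangle$. As $D$ is closed under addition, it lies in a single space $B_v+\langle m_e\rangle$, or in some $B_v$ if there are no edges. The points of $\cP$ in that space lie on at most two special lines. So $D$ is one of these lines, since otherwise it would contain at most two points of $\cP$.

Now let $d\geq3$. By K\H{o}nig's edge colouring theorem, the incident pairs $(v,e)$ split into three classes, in each of which every vertex and every edge occurs at most once. Taking the $B_v$ as a fourth class, we split the special lines into four classes, such that the sum of the lines in each class is direct. Suppose $D$ contains $x$ lines of one class and meets $y$ further lines of that class in a point. Then $2x+y\leq d$, so the class accounts for $6x+y\leq3d$ points of $D$. If $d\geq4$, then $|A|\leq12d\leq5^{d-1}$. If $d=3$, then any two lines in $D$ meet, so $D$ contains at most two special lines. A class accounts for at most $7$ points if $x=1$, and for at most $3$ points if $x=0$. Hence $|A|\leq20\leq5^2$. This proves the claim.

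By the claim, some family attaining $\tau(\cP)$ consists of special lines and single points. If two of its lines meet, then we can replace one of them by its five other points without increasing the weight. So we may assume that the lines are disjoint. Each of them saves exactly $1$, and therefore $\tau(\cP)=|\cP|-\alpha(\Gamma')$. Now apply Lemma \ref{lem:tau}.
\end{proof}

\section{Minimal degrees: Frattini extensions}\label{sec:ext}

The groups of this section are built on extraspecial groups, whose large minimal degrees are familiar from Neumann's examples \cite{neumann}. We add a linear group that rewards certain choices of isotropic subspace.

\subsection{A subgroup of $\GL_2(7)$}
The matrices
\[
\qi=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\quad\text{and}\quad\qj=\begin{pmatrix}2&3\\3&-2\end{pmatrix}
\]
lie in $\SL_2(7)$, and they satisfy $\qi^2=\qj^2=-1$ and $\qi\qj=-\qj\qi$. They generate a quaternion group $Q$ of order $8$. As $-1$ is not a square modulo $7$, every subgroup of $Q$ of order at least $4$ is irreducible on $\F_7^2$. The other subgroups of $Q$ consist of scalars.

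\begin{lemma}\label{lem:gl2}
No matrix of determinant $-1$ normalizes $Q$. The normalizer $N$ of $Q$ in $\SL_2(7)$ has a normal subgroup $L$ containing $Q$ with $L/Q\cong C_3$, and some $u\in N$ inverts $L/Q$.
\end{lemma}
\begin{proof}
Put $u=(1+\qi)/3$ and $u'=(1+\qj)/3$. Both have determinant $2/9=1$. They normalize $Q$ and induce automorphisms of order $4$, whose squares are conjugation by $\qi$ and by $\qj$. These two automorphisms generate $\Aut(Q)\cong\Sym(4)$. The group $Q$ spans the full matrix algebra, so only scalars centralize it. Hence every matrix normalizing $Q$ is a scalar multiple of an element of $\langle u,u'\rangle$, and its determinant is a square. It also follows that $N/\{\pm1\}\cong\Sym(4)$. Let $L$ be the preimage of $\Alt(4)$. The image of $u$ is a $4$-cycle, so $u$ inverts $L/Q$.
\end{proof}

Fix an epimorphism $L\to(\F_3,+)$, written $g\mapsto\bar g$. Its kernel is $Q$, and conjugation by an element of $N$ multiplies $\bar g$ by a sign that does not depend on $g$.

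\subsection{Frattini extension structure}
Let $\Omega$ be a nonempty finite set, let $\eta\in\{\pm1\}^\Omega$, and let $C\leq\F_3^\Omega$ be a subspace. For $i\in\Omega$ let $V_i=\F_7^2$, and equip $W=\bigoplus_iV_i$ with the symplectic form
\[
\langle v,v'\rangle=\sum\nolimits_i\eta_i\det(v_i,v_i').
\]
This form is preserved by the group
\[
K=\{(g_i)\in L^\Omega:(\bar g_i)\in C\}\leq\prod\nolimits_{i\in\Omega}\GL_2(7),
\]
which is solvable of order $8^{|\Omega|}|C|$. Let $E=W\times\F_7$ with the product
\[
(v,a)(v',a')=(v+v',\,a+a'+\langle v,v'\rangle).
\]
This is an extraspecial group with centre $Z=0\times\F_7$. Let $K$ act on $E$ through the first coordinate, and define
\[
G(\eta,C)=K\ltimes E.
\]

\begin{lemma}\label{lem:iso}
The group $G=G(\eta,C)$ is solvable, with $\Phi(G)=Z$ and $G/Z\cong K\ltimes W$. Its minimal degree is the least value of
\[
\delta(U)=7\cdot|W:U|\cdot|K:K_U|
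\]
over all totally isotropic subspaces $U\leq W$.
\end{lemma}
\begin{proof}
We have $Z=\Phi(E)\leq\Phi(G)$, and $K\ltimes W$ is Frattini-free by Section \ref{sec:structure}. So $\Phi(G)=Z$. Since $K$ is faithful on $W$, we have $C_G(E)=Z$. Thus every nontrivial normal subgroup of $G$ meets $E$, and therefore contains $Z$. By \eqref{eq:mu}, $\mu(G)$ is the least index of a subgroup $H$ with $H\cap Z=1$.

For such an $H$, the group $H\cap E$ is abelian, and it maps isomorphically onto a totally isotropic subspace $U$ of $W$. The image of $H$ in $K$ stabilizes $U$, so $|G:H|\geq\delta(U)$. Conversely, if $U$ is totally isotropic, then $K_U\ltimes(U\times0)$ is a subgroup of index $\delta(U)$ that meets $Z$ trivially.
\end{proof}

The next lemma shows that $\delta(U)$ can be small only if $U$ pairs off coordinates of opposite sign.

\begin{lemma}\label{lem:pairs}
Let $U\leq W$ be totally isotropic, and let $D$ be the image of $K_U$ in $C$. There is a set of disjoint pairs in $\Omega$ with the following properties.
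\begin{enumerate}
\item[\rm a)] For each pair $\{i,j\}$ we have $\eta_i\neq\eta_j$, and there is a sign $\varepsilon$ with $c_i=\varepsilon c_j$ for all $c\in D$.
\item[\rm b)] If exactly $z$ elements of $\Omega$ are unpaired, then
\[
\delta(U)\geq7^{|\Omega|+1}\cdot8^{|\Omega|/2}\cdot2^{z/2}\cdot|C:D|.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Put $P=K_U\cap Q^\Omega$, so that $|K:K_U|=|Q^\Omega:P|\,|C:D|$. On each $V_i$, the group $P$ acts either irreducibly or by scalars. Partition $\Omega$ into classes $\Delta$ according to the isomorphism type of the $P$-module $V_i$. The spaces $W_\Delta=\bigoplus_{i\in\Delta}V_i$ are then the homogeneous components of the semisimple $P$-module $W$. So $U$ is the direct sum of the spaces $U_\Delta=U\cap W_\Delta$. Each $W_\Delta$ is nondegenerate, so $\dim U_\Delta=|\Delta|-e_\Delta$ for some $e_\Delta\geq0$.

The group $P$ has the same kernel on all $V_i$ with $i\in\Delta$. Let $o_\Delta\in\{1,2,4,8\}$ be the index of this kernel in $P$. Then $|P|\leq\prod_\Delta o_\Delta$, which gives
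\begin{equation}\label{eq:classes}
\delta(U)\geq7^{|\Omega|+1}\,8^{|\Omega|/2}\,|C:D|\prod\nolimits_\Delta f_\Delta,\qquad\text{where}\quad f_\Delta=7^{e_\Delta}\,8^{|\Delta|/2}/o_\Delta.
\end{equation}
As our pairs we take the classes with $|\Delta|=2$, $o_\Delta=8$ and $e_\Delta=0$. They have $f_\Delta=1$. Every other class has $f_\Delta\geq2^{|\Delta|/2}$, as the following cases show.
\begin{itemize}
\item If $|\Delta|=1$ and $o_\Delta\leq2$, then $f_\Delta\geq\sqrt8/2=\sqrt2$.
\item If $|\Delta|=1$ and $o_\Delta\geq4$, then $W_\Delta$ is irreducible, so $U_\Delta=0$. Hence $f_\Delta\geq7\sqrt8/8>\sqrt2$.
\item If $|\Delta|=2$, then $o_\Delta\leq4$ or $e_\Delta\geq1$, so $f_\Delta\geq2$.
\item If $|\Delta|\geq3$, then $f_\Delta\geq8^{|\Delta|/2-1}\geq2^{|\Delta|/2}$.
\end{itemize}
Thus b) follows from \eqref{eq:classes}.

Let $\Delta=\{i,j\}$ be a pair. The modules $V_i$ and $V_j$ are irreducible and not totally isotropic, so $U_\Delta$ meets both trivially. As $\dim U_\Delta=2$, we have $U_\Delta=\{(v,v\varphi):v\in V_i\}$ for some $\varphi\in\GL_2(7)$. Isotropy of $U_\Delta$ means that $\det\varphi=-\eta_i\eta_j$. Every $g\in K_U$ stabilizes $V_i\oplus V_j$, hence also $U_\Delta$, and so
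\[
g_j=\varphi^{-1}g_i\varphi.
\]
Letting $g$ run over $P$ shows that $\varphi$ normalizes $Q$. By Lemma \ref{lem:gl2}, $\det\varphi\neq-1$. Hence $\eta_i\neq\eta_j$ and $\varphi\in N$. The displayed equation now gives $\bar g_i=\varepsilon\bar g_j$ for a sign $\varepsilon$ that depends only on $\varphi$. This proves a).
\end{proof}

\subsection{Encoding a matching instance}
Take a matching instance as in Definition \ref{def:match}. Let $\Omega=I\cup J$, where $I=\{1,\ldots,R\}$ and $J=\{1',\ldots,R'\}$, and let $\eta$ be $1$ on $I$ and $-1$ on $J$. For column vectors $x\in\F_3^m$ and $y\in\F_3^\sigma$, define $c(x,y)\in\F_3^\Omega$ by
\[
c(x,y)_i=\ell_ix+\alpha_iy,\qquad c(x,y)_{i'}=\beta_iy\qquad(1\leq i\leq R).
\]
Let $C$ be the space of all these vectors. By (M1), the map $(x,y)\mapsto c(x,y)$ is injective, and $\dim C=m+\sigma\leq2R$. Hence $G=G(\eta,C)$ has order
\begin{equation}\label{eq:order}
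7^{4R+1}\cdot8^{2R}\cdot3^{m+\sigma}=2^{\Theta(R)}.
\end{equation}

\begin{theorem}\label{thm:gap}
Put $\mu_0=7^{2R+1}\,8^R\,3^m$. If the instance has a solution, then $\mu(G)=\mu_0$. Otherwise $\mu(G)\geq\frac43\mu_0$.
\end{theorem}
\begin{proof}
Let $U$ be totally isotropic, and take $D$ and the pairs from Lemma \ref{lem:pairs}. Each pair has one element in $I$ and one in $J$. So if $b$ elements of $I$ are unpaired, then $z=2b$, and
\begin{equation}\label{eq:gap}
\delta(U)\geq\mu_0\cdot2^b\cdot3^{\sigma-\dim D}.
\end{equation}
Let $D_0$ consist of the vectors of $D$ with $y=0$, and put $d_0=\dim D_0$. Then $\dim D\leq\sigma+d_0$. The vectors in $D_0$ vanish on $J$, and so also on the paired elements of $I$. By (M1), at least $d_0$ distinct forms $\ell_i$ are nonzero on $D_0$. By (M2), each of them occupies at least two positions of $I$. Therefore $2d_0\leq b$.

If $b\geq1$, then \eqref{eq:gap} gives $\delta(U)\geq\mu_0\,2^b\,3^{-\lfloor b/2\rfloor}\geq\frac43\mu_0$. If $b=0$ and $\dim D<\sigma$, then $\delta(U)\geq3\mu_0$. In the remaining case, $b=0$ and $\dim D=\sigma$, and we have $\delta(U)\geq\mu_0$ and $D_0=0$. Then $D=\{c(Xy,y):y\in\F_3^\sigma\}$ for some matrix $X$, and the pairs have the form $\{i,(i\pi)'\}$ for a permutation $\pi$. By Lemma \ref{lem:pairs}a), there are signs $\varepsilon_i$ with
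\[
(\ell_iX+\alpha_i)y=\varepsilon_i\beta_{i\pi}y\qquad\text{for all $i$ and all $y$}.
\]
So the instance has a solution. By Lemma \ref{lem:iso}, we conclude that $\mu(G)\geq\mu_0$ always, and that $\mu(G)\geq\frac43\mu_0$ if there is no solution.

Conversely, let $X$, $\pi$ and the $\varepsilon_i$ be a solution. Put $\varphi_i=1$ if $\varepsilon_i=1$, and $\varphi_i=u$ otherwise, with $u$ as in Lemma \ref{lem:gl2}. Let $U$ be the sum of the graphs of the maps $\varphi_i\colon V_i\to V_{(i\pi)'}$. Since $\det\varphi_i=1$, this space is totally isotropic, and it has dimension $2R$.

For each $y\in\F_3^\sigma$ there are $8^R$ ways to choose $g_1,\ldots,g_R\in L$ with $\bar g_i=(\ell_iX+\alpha_i)y$. Setting $g_{(i\pi)'}=\varphi_i^{-1}g_i\varphi_i$ completes each choice to an element of $K$ that maps to $c(Xy,y)$ and stabilizes $U$. Thus $|K_U|\geq8^R3^\sigma$, and $\delta(U)\leq\mu_0$.
\end{proof}

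\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

a) Membership in NP was shown in Section \ref{sec:model}. The independent set problem is NP-complete for graphs of maximum degree at most $3$, see \cite{GJS}. Theorem \ref{thm:np} reduces it to \MinDeg\ for the permutation groups $G_\cP$, which have the stated form.

\smallskip
b) Suppose that an algorithm of either kind runs in time $n^{f(n)}$, with $f(n)=o(\sqrt{\log\log n})$, on solvable groups with Frattini subgroup of order $7$. Given a sparse formula on $N$ variables, compute the $2^{o(N)}$ matching instances of Proposition \ref{prop:sat}. For each of them, write down the multiplication table of the group $G(\eta,C)$ of Theorem \ref{thm:gap}. By Lemma \ref{lem:iso}, this group is solvable and its Frattini subgroup has order $7$. By \eqref{eq:order}, its order $n$ satisfies
\[
\log n=\Theta(N/\sqrt{\log N})\qquad\text{and}\qquad\log\log n=\Theta(\log N).
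\]
So the table is built in time $n^{O(1)}=2^{o(N)}$, and the supposed algorithm processes it in time $2^{f(n)\log_2n}=2^{o(N)}$. By Theorem \ref{thm:gap}, its answer determines whether the instance has a solution. We have thus decided the formula in time $2^{o(N)}$, contrary to ETH.

\smallskip
c) This is Theorem \ref{thm:free}.\qed

\section{Examples}\label{sec:ex}

For $\Alt(4)=C_3\ltimes\F_2^2$, every point of $V^*$ has cost $6$, whereas $V^*$ itself has cost $4$. So essential subspaces of dimension greater than $1$ do occur, and Step (2) cannot be restricted to points.

Let $\cP$ consist of all six points of $\F_5^2$, so that $G_\cP=C_5^{\,2}\ltimes C_2^{\,24}$. Using one orbit for each minimal normal subgroup takes $60$ letters. Lemma \ref{lem:tau} gives $\mu(G_\cP)=50$, attained by a transitive action. This is the saving exploited in Theorem \ref{thm:np}.

Finally, take $|\Omega|=2$ and $C=0$, and let $G^-$ and $G^+$ be the groups $G(\eta,0)$ for $\eta=(1,-1)$ and $\eta=(1,1)$, respectively. Both are Frattini extensions of $(Q\ltimes\F_7^2)^2$ by a central $C_7$. Lemma \ref{lem:pairs} gives
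\[
\mu(G^-)\geq7^3\cdot8=2744\qquad\text{and}\qquad\mu(G^+)\geq7^3\cdot16=5488,
\]
since no pair is possible in the second case. The first bound is attained by the diagonal of $V_1\oplus V_2$, and the second by the sum of a point of $V_1$ and a point of $V_2$. A solvable group of cube-free order is determined by its order and its Frattini quotient \cite{DE}, and the lifting step in \cite{DW} rests on this. For $G^-$ and $G^+$ these data agree, and yet the minimal degrees differ by a factor of $2$.

\end{document}
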